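# A short proof of the de Rham–Dolbeault comparison for mixed Hodge modules on abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun proved that the Dolbeault cohomology support loci of a complex of mixed Hodge modules on an abelian variety are linear, and that the nonabelian Hodge correspondence identifies them with the de Rham loci. We give a short proof. We apply Saito's degeneration theorem to the connection $\nabla+t\theta$ modulo $t^n$, and then count dimensions over $\mathbb C[t]$. Linearity of the de Rham loci is an input to Yun's proof; here it is a consequence.

## 1. Introduction

Let $A$ be a complex abelian variety of dimension $g$. Put $\hat A=\operatorname{Pic}^0(A)$ and $V=H^0(A,\Omega^1_A)$, and let $A^\natural$ be the group of flat line bundles on $A$. Each $L\in\hat A$ has a unique unitary flat connection $\nabla_L$. The nonabelian Hodge correspondence $\operatorname{NAH}\colon A^\natural\to\hat A\times V$ is the bijection whose inverse sends $(L,\theta)$ to the $C^\infty$ flat connection $\nabla_L+\theta+\bar\theta$.

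Fix $M\in D^b\mathrm{MHM}(A)$, and let $(\mathcal M,F)$ be its underlying bounded complex of filtered algebraic left $\mathscr D$-modules. The de Rham complex $\operatorname{DR}(\mathcal M)=(\Omega^\bullet_A\otimes\mathcal M)[g]$ is filtered by the subcomplexes $F_q$ with terms $\Omega^i_A\otimes F_{q+i}\mathcal M$. We write $\operatorname{gr}=\bigoplus_q\operatorname{gr}^F_q$, and always pass to total complexes. For $(L,\theta)\in\hat A\times V$, put
$$
\operatorname{Dol}(M,L,\theta)=\bigl(\Omega^\bullet_A\otimes\operatorname{gr}\mathcal M\otimes L,\ \operatorname{gr}\nabla_{\mathcal M}+\theta\wedge\bigr)[g].
$$
The de Rham and Dolbeault support loci are
$$
\begin{aligned}
S^k_m&=\{(L,\nabla)\in A^\natural:\dim H^k(A,\operatorname{DR}(\mathcal M\otimes(L,\nabla)))\ge m\},\\
\Sigma^k_m&=\{(L,\theta)\in\hat A\times V:\dim H^k(A,\operatorname{Dol}(M,L,\theta))\ge m\}.
\end{aligned}
$$

We prove the main theorem of Yun [Y, Theorem 1.6], in the following form.

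**Theorem.** *For every $M\in D^b\mathrm{MHM}(A)$ and all $k,m\in\mathbb Z$, the set $\Sigma^k_m$ is a finite union of sets*
$$
(L,0)+f^*\bigl(\hat B\times H^0(B,\Omega^1_B)\bigr),
$$
*where $L\in\hat A$ and $f\colon A\to B$ is a quotient abelian variety. Moreover, $\operatorname{NAH}(S^k_m)=\Sigma^k_m$.*

### Previous results

For constant coefficients on a smooth projective variety, the comparison of dimensions is due to Simpson [Si1]. Linearity in that case is due to Green–Lazarsfeld [GL], Arapura [Ar] and Simpson [Si2]. Popa and Schnell [PS] treated Hodge modules of geometric origin. Schnell [Sc1] proved that the de Rham loci of every holonomic complex on $A$ are linear. Krämer [Kr, §6] outlined an approach to the Dolbeault side for semisimple modules, using the twistor $\mathscr D$-modules of Sabbah and Mochizuki.

To our knowledge, Yun's is the only existing proof of the full statement. Besides Hodge–de Rham degeneration for unitary twists, it uses:

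- Schnell's linearity, generic vanishing and structure theorems [Sc1];
- a unitarity theorem adapted from [Sc2], and a Galois refinement of it;
- functoriality, duality, Künneth and propagation results for the Dolbeault Fourier–Mukai transform;
- the decomposition theorem, applied to high convolution powers.

It treats pure modules, mixed modules and complexes in turn, by induction on $\dim A$ and on the weight filtration.

### What is new

Our proof uses none of the four listed ingredients, and it treats all $M$, $k$ and $m$ at once. The new step is a direct proof of the following identity. Note that the connection in it is $\nabla_L+\theta$, not $\nabla_L+\theta+\bar\theta$.

**Proposition.** *For all $(L,\theta)\in\hat A\times V$ and all $k$,*
$$
\dim H^k\bigl(A,\operatorname{DR}(\mathcal M\otimes(L,\nabla_L+\theta))\bigr)=\dim H^k\bigl(A,\operatorname{Dol}(M,L,\theta)\bigr).
$$

The Proposition shows that $S^k_m$ is stable under rescaling $\theta$. That such a symmetry forces linearity is an idea of Arapura [Ar] and Simpson [Si2]. We prove the version we need in §4.

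The Proposition is analogous to the Barannikov–Kontsevich theorem for exact forms; see [Sab]. The variations in Lemma 1 are unitary twists of elementary unipotent variations, in the spirit of Hain–Zucker [HZ] and Eyssidieux–Simpson [ES]. No results from these papers are used.

## 2. Standard facts

We use two general facts.

**(A) Hodge–de Rham degeneration (Saito).** *Let $(\mathcal V,F)$ be the filtered flat bundle of a graded-polarizable real variation of mixed Hodge structure $\mathbb V$ on $A$. Give $\mathcal M\otimes\mathcal V$ the tensor product filtration. Then the spectral sequence of the filtered complex $R\Gamma(A,\operatorname{DR}(\mathcal M\otimes\mathcal V))$ degenerates at $E_1$, and its cohomology is finite-dimensional.*

Here are the references. Saito's theory is available over any subfield of $\mathbb R$ ([Sa2, 1.4], [Sa3]), and we extend the coefficients of $M$ from $\mathbb Q$ to $\mathbb R$. Since $A$ is compact, $\mathbb V$ is admissible, so it defines a mixed Hodge module [Sa1, Theorem 3.27]. Since $\mathbb V$ is smooth, the diagonal of $A\times A$ is non-characteristic for each term of $M\boxtimes\mathbb V$. Hence $\mathcal M\otimes\mathcal V$, with the tensor product filtration, underlies a complex of mixed Hodge modules [Sa1, Lemma 2.25]. Its filtered direct image to a point is represented by a complex of mixed Hodge structures [Sa2, 2.7–2.8], and such a complex is strict for $F$.

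**(B) Semicontinuity.** *Identify $A^\natural$, by monodromy, with the algebraic torus $T=\operatorname{Hom}(\pi_1(A),\mathbb C^*)$. Then $S^k_m$ is Zariski closed in $T$.*

This holds for any constructible complex [Sc1, §14]. An adapted finite triangulation computes the twisted cohomology by a bounded complex of finite-dimensional spaces, whose differentials depend algebraically on the character.

We also record a symmetry of the Dolbeault complex:
$$
\operatorname{Dol}(M,L,\theta)\cong\operatorname{Dol}(M,L,c\theta)\qquad(c\in\mathbb C^*).\tag{1}
$$
The isomorphism is multiplication by $c^{\,i-q}$ on $\Omega^i_A\otimes\operatorname{gr}_q^F\mathcal M\otimes L$. Indeed, $\operatorname{gr}\nabla_{\mathcal M}$ raises both $i$ and $q$ by one, whereas $\theta\wedge$ raises only $i$.

## 3. Proof of the Proposition

Fix $L$, $\theta$ and $k$. For a monic polynomial $p\in\mathbb C[t]$ of degree $n\ge1$, consider the rank $n$ flat bundle
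$$
E_p=\bigl(L\otimes_{\mathbb C}\mathbb C[t]/(p),\ \nabla_L+t\theta\bigr).
$$
Filter it by degree in $t$: the subbundle $F_qE_p$ is the sum of the $Lt^j$ with $0\le j<n$ and $j\le q$. The connection maps $F_q$ into $\Omega_A^1\otimes F_{q+1}$.

**Lemma 1.** *As a filtered flat bundle, $E_{t^n}$ is a direct summand of a graded-polarizable real variation of mixed Hodge structure.*

*Proof.* Let $\mathbb E$ and $\mathbb L$ be the local systems of $E_{t^n}$ and $(L,\nabla_L)$. Let $\mathbb V$ be $\mathbb E$ regarded as a real local system, with weight filtration $W_{-j}=t^j\mathbb E$ for $j\ge0$. Then $\mathbb V_{\mathbb C}=\mathbb E\oplus\overline{\mathbb E}$, so its flat bundle is
$$
\mathcal V=E_{t^n}\oplus(\mathcal O_A\otimes\overline{\mathbb E}).
$$
Filter the first summand as above. On the second, let $F_{-1}=0$ and let $F_0$ be everything. The $F^q=F_{-q}$ are holomorphic subbundles satisfying Griffiths transversality.

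For $0\le j<n$, we have $\operatorname{gr}^W_{-j}\mathbb V_{\mathbb C}=\mathbb L\oplus\overline{\mathbb L}$. The induced filtration makes this a variation of weight $-j$, with $\mathbb L$ of type $(-j,0)$ and $\overline{\mathbb L}$ of type $(0,-j)$. Up to sign, it is polarized by the real part of the flat Hermitian metric on $\mathbb L$ if $j$ is even, and by the imaginary part if $j$ is odd. $\square$

Let $(K,d,F)$ be the filtered Čech complex of $\operatorname{DR}(\mathcal M\otimes(L,\nabla_L))$ for a finite affine cover of $A$. It is a bounded complex, its filtration is exhaustive, and $F_qK=0$ for $q\ll0$. Wedge product with $\theta$, with the usual signs, maps $F_qK$ into $F_{q-1}K$. It therefore also acts on $\operatorname{gr}K$, lowering $q$ by one. Define two complexes of free $\mathbb C[t]$-modules:
$$
C=\bigl(K[t],\ d+t\theta\bigr),\qquad C'=\bigl((\operatorname{gr}K)[t],\ \operatorname{gr}d+t\theta\bigr).
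$$
For monic $p$, put
$$
h(p)=\dim H^k(C/pC),\qquad h'(p)=\dim H^k(C'/pC').
$$
Here $C/pC$ is the Čech complex of $\operatorname{DR}(\mathcal M\otimes E_p)$, and $C'/(t-c)C'$ is that of $\operatorname{Dol}(M,L,c\theta)$. So we must prove that $h(t-1)=h'(t-1)$.

**Step 1.** *For every monic $p$ of degree $n\ge1$,*
$$
h(p)\le h'(t^n)=h(t^n).\tag{2}
$$

The tensor product filtration on $C/pC$ is
$$
F_q(C/pC)=\bigoplus_{0\le j<n}(F_{q-j}K)\,t^j.
$$
Modulo $p$, the monomial $t^n$ equals a polynomial of smaller degree. Hence the associated graded complex is $C'/t^nC'$, whatever the lower coefficients of $p$ are. The spectral sequence of the filtration gives the inequality.

For $p=t^n$, Lemma 1 makes this spectral sequence a direct summand of the one in (A). It therefore degenerates, which gives the equality.

**Step 2.** *There are integers $r,r'$ and finite-dimensional $\mathbb C[t]$-modules $N,N'$ such that, for every monic $p$,*
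$$
h(p)=r\deg p+\dim N/pN,\qquad h'(p)=r'\deg p+\dim N'/pN'.\tag{3}
$$

We first check that $C$ and $C'$ have finitely generated cohomology. This time give $t$ degree zero: filter $C$ by $(F_qK)[t]$ and $C'$ by $\bigoplus_{j\le q}(\operatorname{gr}^F_jK)[t]$. Since $\theta$ lowers $q$, both associated graded complexes equal $(\operatorname{gr}K,\operatorname{gr}d)\otimes\mathbb C[t]$. The space $H^*(\operatorname{gr}K)$ is finite-dimensional, by (A) and Lemma 1 with $n=1$. Thus both spectral sequences have a finitely generated total $E_1$-page. It follows that $H^*(C)$ and $H^*(C')$ are finitely generated over $\mathbb C[t]$.

Let $r$ be the rank of $H^k(C)$, and let $N$ be the torsion submodule of $H^k(C)\oplus H^{k+1}(C)$. There is an exact sequence
$$
0\to H^k(C)/pH^k(C)\to H^k(C/pC)\to\ker\bigl(p\mid H^{k+1}(C)\bigr)\to0.
$$
On a finite-dimensional space, the kernel and cokernel of $p$ have the same dimension. This gives the formula for $h$. The same argument applies to $h'$.

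**Step 3.** *We have $h(t-1)=r=r'=h'(t-1)$.*

Choose a monic $p$ that annihilates $N$, of some degree $n\ge1$. By (2) and (3),
$$
rn+\dim N=h(p)\le h(t^n)=rn+\dim N/t^nN.
$$
Hence $t^nN=0$. So $t-1$ is invertible on $N$, and $h(t-1)=r$.

Next, divide the equality $h(t^n)=h'(t^n)$ by $n$ and let $n\to\infty$. By (3), we get $r=r'$.

Finally, choose $c\ne0$ that is not an eigenvalue of $t$ on $N'$. By (1) and (3), $h'(t-1)=h'(t-c)=r'$. This proves the Proposition. $\square$

## 4. Linearity

We identify $A^\natural$ with the torus $T$, written multiplicatively, and use the Zariski topology of $T$. Let $U\subset T$ be the compact subgroup of unitary characters. Its elements are the $u_L=(L,\nabla_L)$.

Represent $H^1(A,\mathbb C)=V\oplus\overline V$ by invariant forms, and write $e^\alpha\in T$ for the flat connection $d+\alpha$ on the trivial $C^\infty$ line bundle. This identifies $H^1(A,\mathbb C)$ with the Lie algebra of $T$, and $e^\alpha\in U$ when $\alpha$ is imaginary.

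Every $z\in T$ is uniquely of the form $(L,\nabla_L+\theta)=u_Le^\theta$ with $\theta\in V$. Put $v(z)=\theta$. Then $v\colon T\to V$ is a continuous homomorphism with kernel $U$. Since $\bar\theta-\theta$ is imaginary,
$$
v(e^{\theta+\bar\theta})=2\theta.\tag{4}
$$

**Lemma 2.** *Let $S\subset T$ be Zariski closed, and suppose that $z\,e^{c\,v(z)}\in S$ for all $z\in S$ and $c\in\mathbb C$. Then every irreducible component $Z$ of $S$ has the form $u\cdot f^*B^\natural$, where $u\in U$ and $f\colon A\to B$ is a quotient abelian variety.*

*Proof.* Let $G$ be the identity component of the stabilizer of $Z$ in $T$. It is a subtorus; let $\mathfrak g$ be its Lie algebra. We first show that
$$
v(Z)\subset\mathfrak g.\tag{5}
$$

For each subtorus $H\not\subset G$, the set $\{z\in Z:zH\subset Z\}$ is a proper Zariski closed subset of $Z$. There are only countably many subtori. By Baire's theorem, the points of $Z$ that lie in none of these sets, and in no other component of $S$, are dense in $Z$ for the classical topology.

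Let $z$ be such a point, and let $H$ be the Zariski closure of the connected subgroup $e^{\mathbb Cv(z)}$. It is a subtorus, and $zH\subset S$ by hypothesis. Since $zH$ is irreducible and contains $z$, it lies in $Z$. The choice of $z$ now gives $H\subset G$, so $v(z)\in\mathfrak g$. Continuity of $v$ proves (5).

By (5), $Z\subset UG$. The image of $Z$ in the affine variety $T/G$ is Zariski closed, because $Z$ is $G$-stable. It is also irreducible and contained in the compact image of $U$, so it is a point. Thus $Z=uG$ for some $u\in U$.

Since $G$ is a subtorus, $\mathfrak g$ is the complexification of a subspace of $H^1(A,\mathbb Q)$. If $\theta+\bar\theta$ is a real element of $\mathfrak g$, then (4) and (5) give
$$
2\theta=v(u\,e^{\theta+\bar\theta})\in\mathfrak g.
$$
So that subspace is a rational Hodge substructure. It therefore equals $f^*H^1(B,\mathbb Q)$ for a quotient abelian variety $f\colon A\to B$, and $G=e^{\mathfrak g}=f^*B^\natural$. $\square$

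## 5. Proof of the Theorem

Consider the two group isomorphisms $\hat A\times V\to A^\natural$ given by
$$
\Phi(L,\theta)=u_Le^\theta,\qquad\operatorname{NAH}^{-1}(L,\theta)=u_Le^{\theta+\bar\theta}.
$$
The Proposition says that $S^k_m=\Phi(\Sigma^k_m)$.

If $u_Le^\theta\in S^k_m$, then (1) gives $u_Le^{c\theta}\in S^k_m$ for all $c\ne0$. By (B), $S^k_m$ is Zariski closed, so this also holds for $c=0$. Lemma 2 therefore applies, and $S^k_m$ is a finite union of sets $u_L\cdot f^*B^\natural$.

Both $\Phi$ and $\operatorname{NAH}^{-1}$ commute with pullback along $f$, and both send $(L,0)$ to $u_L$. Hence
$$
\Phi^{-1}(u_L\cdot f^*B^\natural)=(L,0)+f^*\bigl(\hat B\times H^0(B,\Omega^1_B)\bigr)=\operatorname{NAH}(u_L\cdot f^*B^\natural).
$$
Taking the union over the components of $S^k_m$ shows that $\Sigma^k_m$ has the stated form and equals $\operatorname{NAH}(S^k_m)$. $\square$
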